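\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\DeclareMathOperator{\mot}{mot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fdr}{\mathfrak{dr}}
\newcommand{\unu}{\underline{\nu}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
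\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Motives of one-loop Feynman integrals via the Feynman trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mounoud's theorems on one-loop Feynman integrals: the construction of their motivic local systems, the description of the weight-graded pieces by cuts and pinches, and the coaction formula. We lift the Feynman trick to an isomorphism between the momentum-space motive in dimension $d$ and the part of weight at most $d$ of the motive in Feynman parameters. The latter does not involve $d$, so different dimensions never have to be compared. The isomorphism comes from one lemma on constructible sheaves, applied to the two projections of one variety.
\end{abstract}

\maketitle
\tableofcontents

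\section{Introduction}
A Feynman integral can be written over loop momenta or over Feynman parameters. For the bubble graph in dimension two, the identity $1/ab=\int_0^1(xa+(1-x)b)^{-2}\,\mathrm{d}x$ and Fubini's theorem give
\[
\frac1\pi\int_{\R^2}\frac{\mathrm{d}^2k}{((k+p)^2+m_1^2)(k^2+m_2^2)}
=\int_0^1\frac{\mathrm{d}x}{xm_1^2+(1-x)m_2^2+x(1-x)p^2}.
\]
This is the Feynman trick. It applies to the $n$-gon $\Gamma_n$, with masses $m_i$, incoming momenta $p_i$ of sum zero, and integrals
\[
I(\Gamma_n,d,\unu)=\frac{1}{\pi^{d/2}}\int_{\R^d}\frac{\mathrm{d}^dk}{D_1^{\nu_1}\cdots D_n^{\nu_n}},
\qquad D_i=(k+P_i)^2+m_i^2 .
\]
Here $P_i=p_1+\cdots+p_i$ and $\unu\in\mathbb{Z}^n$, and we put $\nu=\sum\nu_i$. Throughout, $d\geq2$ is even.

Mounoud \cite{Mou} attached motives to these integrals in momentum space, where cutting an edge is a residue. That geometry depends on $d$, and the hardest part of \cite{Mou} is the transport of the motive and of the integration cycle from one dimension to another. We avoid this step by proving the Feynman trick for motives.

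\subsection{Motivic framework}
Varieties are quasi-projective over a subfield $\Bbbk$ of $\C$, and coefficients are rational. The derived categories of Nori motives $\DM(Z)$ have the six operations. The Betti realisation commutes with them and is conservative \cite{IM,Ter}. There is a constructible t-structure, for which the realisation and pullbacks are exact \cite{Tub}. For $Z$ smooth, the objects of its heart that realise to local systems are the \emph{motivic local systems}; they form a rigid abelian tensor category \cite{Ter}. They have a weight filtration, normalised here so that Artin motives have weight $0$, and the functors $W_w$ and $\gr^W_w$ are exact \cite[\S6]{IM}. Over a field we also have the de Rham and Hodge realisations \cite{HM}. As in \cite{Mou}, periods and coactions are taken pointwise.

We use the cohomology of smooth quadrics (Lemma~\ref{lem:quadric}) and three other classical facts.
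\begin{itemize}
\item A constructible sheaf on an affine variety of dimension $m$ has no cohomology in degrees above $m$ (Artin vanishing).
\item The group $H^a$ of a variety or of a pair has weights at most $2a$. The class of a top-degree form on a smooth projective $m$-fold, with simple poles along a normal crossing divisor, lies in $F^m$; the same holds relative to a further smooth divisor that crosses the first normally \cite{Del}.
\item The cohomology of the complement of an affine hyperplane arrangement is generated by $\mathrm{d}\log$ forms \cite{Bri}, so its $H^a$ is pure of weight $2a$.
\end{itemize}

\subsection{Results}
Let $\PP K_n$ be the projective space of kinematic invariants and $S=\PP K_n^{\gen}$ its generic locus. In Section~\ref{sec:kin} we recall an open set $S_d\subset\PP K_n$ which contains both $S$ and the space $\PP K_{n,d}^{\gen}$ of generic $d$-dimensional kinematics. The next three statements are Theorems 1.1, 1.2 and 1.5 of \cite{Mou}. The second includes its counterpart for the full motive.

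\begin{theorem}\label{thm:main}
There are motivic local systems $\mot'(\Gamma_n)\subset\mot(\Gamma_n)$ on $S$ such that, for every even $d$ and all Euclidean kinematics $s$ of dimension $d$ lying in $S_d$:
\begin{enumerate}
\item $W_d\mot'(\Gamma_n)$ and $W_d\mot(\Gamma_n)$ extend to $S_d$, hence to $\PP K_{n,d}^{\gen}$;
\item $I(\Gamma_n,d,\unu)$ is a period of $W_d\mot(\Gamma_n)_s$ if $\nu>d/2$;
\item $I(\Gamma_n,d,\unu)$ is a period of $W_d\mot'(\Gamma_n)_s$ if $\nu\geq d$.
\end{enumerate}
\end{theorem}

These are the reduced and the full motive. Let $E=\{1,\dots,n\}$ be the set of edges. For $\gamma\subset E$, the graph $\Gamma_n/\gamma^c$ is obtained by pinching the edges outside $\gamma$. Cutting all its edges gives a motive of rank one, written $\mot'(\Gamma_n/\gamma^c,\gamma)$ for $\#\gamma$ even and $\mot''(\Gamma_n/\gamma^c,\gamma)$ for $\#\gamma$ odd (Section~\ref{sec:cuts}). Let $T(\gamma)$ be the kernel of the sum map $\Q(-1)^\gamma\to\Q(-1)$.

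\begin{theorem}\label{thm:graded}
Pinching and cutting induce isomorphisms
\begin{align*}
\gr^W\mot'(\Gamma_n)&\simeq\bigoplus_{\#\gamma\text{ even}}\mot'(\Gamma_n/\gamma^c,\gamma),\\
\gr^W\mot(\Gamma_n)&\simeq\gr^W\mot'(\Gamma_n)\oplus T(E)\oplus\bigoplus_{\#\gamma\geq3\text{ odd}}\mot''(\Gamma_n/\gamma^c,\gamma).
\end{align*}
The summand indexed by $\gamma$ is $\chi_\gamma(-\lceil\#\gamma/2\rceil)$, where $\chi_\gamma$ is the Artin motive of a quadratic character.
\end{theorem}

This decomposition defines motivic periods $I^\fm$ of quotient graphs and de Rham periods $I^\fdr$ of cut graphs (Section~\ref{sec:coaction}).

\begin{theorem}\label{thm:coaction}
For $n\geq2$ and Euclidean kinematics in $S$, the period of $I^\fm(\Gamma_n)$ is $I(\Gamma_n,2\lceil n/2\rceil,\underline{1})$ up to a non-zero factor in the field of definition, and
\[
\rho^\fm I^\fm(\Gamma_n)=\sum_{\gamma\subset E}I^\fm(\Gamma_n/\gamma^c)\otimes I^\fdr(\Gamma_n,\gamma).
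\]
The terms with $\#\gamma=1$ are read as in \eqref{eq:tadpole}. For $n$ even, the terms with $\#\gamma$ odd vanish.
\end{theorem}

We define the local systems in Feynman parameters. The following theorem supplies their periods and their cuts, and shows that they are those of \cite{Mou}.

\begin{theorem}\label{thm:comparison}
For arbitrary kinematics in dimension $d$, the full (resp.\ reduced) momentum-space motive is canonically isomorphic to $W_d$ of the full (resp.\ reduced) motive in Feynman parameters. The isomorphism commutes with pinching.
\end{theorem}

\subsection{Relation to other work}
\subsubsection{Momentum space}
In \cite{Mou}, two dimensions are compared by a correspondence between quadrics, and the real sphere is followed through it by means of algebraic and real oriented blow-ups. This is done for the reduced motive (\S\S5.5--5.6) and again for the full one (\S\S6.5--6.6 and the appendix). Section~\ref{sec:trick} below replaces all of this. Our construction of the local systems also needs no descent and no colimit. From \cite{Mou} we keep the definitions in momentum space, which rest on the embedding formalism \cite{ABDG1}, the local computation of Lemma~\ref{lem:forms}, and the formal passage from a de Rham basis to the coaction. None of its results is assumed. The diagrammatic form of the coaction goes back to \cite{ABDG2}.

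\subsubsection{Feynman parameters}
The motives of Section~\ref{sec:param} are Brown's graph motives \cite{Bro} for the massive $n$-gon. The reduced one is Goncharov's motive of a simplex and a quadric \cite{Gon}. Weight computations of the kind made in Section~\ref{sec:weights} are found there and in Bloch and Kreimer \cite{BK}, who also show that the four-dimensional integrand lies in $W_4$. The coaction in dimension four is due to Tapu\v{s}kovi\'c \cite{Tap}.

\subsubsection{The trick}
Bloch, Esnault and Kreimer \cite{BEK} use the universal linear combination of the propagators to relate the two integrals for logarithmically divergent graphs. Our variety $Y$ is the complement of that hypersurface. Since the propagators become linear in embedding space, passing through $Y$ is a variant of the sheaf-theoretic Radon transform \cite{Bry}. We are not aware of an earlier statement of Theorem~\ref{thm:comparison}.

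\subsection{Organisation of the paper}
Section~\ref{sec:param} defines the local systems. Section~\ref{sec:weights} computes their weights and extends $W_d$. Section~\ref{sec:momentum} sets up momentum space, and Section~\ref{sec:trick} proves Theorem~\ref{thm:comparison}. Section~\ref{sec:end} deduces the statements on periods, cuts and the coaction.

\section{One-loop motives in Feynman parameters}\label{sec:param}
\subsection{Generic kinematics}\label{sec:kin}
A point of $K_n$ consists of scalars $m_i^2$ and a symmetric matrix $(p_i\cdot p_j)$ whose rows sum to zero. It is \emph{Euclidean of dimension $d$} if it is real, all $m_i^2>0$, and the matrix is positive semidefinite of rank at most $d$. For $i,j\in E$ and $I\subset E\cup\{\infty\}$ put
\[
g_{ij}=m_i^2+m_j^2+(P_i-P_j)^2,\quad g_{i\infty}=g_{\infty i}=1,\quad g_{\infty\infty}=0,\quad \cG_I=\det(g_{ij})_{i,j\in I}.
\]
Let $S_d\subset\PP K_n$ be the open set where $\cG_I\neq0$ for all $I\neq\{\infty\}$ with $\#I\leq d+1$. For $d\geq n$ it is the generic locus $S$. The space $\PP K_{n,d}^{\gen}$ is the intersection of $S_d$ with the smooth locus of $\{\rk(p_i\cdot p_j)\leq d\}$.

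On the projective space $\PP^E$ with coordinates $(x_i)_{i\in E}$ we have the Symanzik polynomials
\[
\Psi=\sum_{i\in E} x_i,\qquad \Xi=\tfrac12\sum_{i,j\in E}g_{ij}x_ix_j .
\]
For $\emptyset\neq I\subset E$, let $\PP^I$ be the subspace where $x_j=0$ for $j\notin I$. The form $(g_{ij})$ has determinant $\cG_I$ on $\PP^I$, and $-\cG_{I\cup\{\infty\}}$ on the hyperplane $\Psi=0$ of $\PP^I$. So at a point of $S_d$,
\begin{equation}\label{eq:ranks}
\rk\Xi|_{\PP^I}\geq\min(\#I,d+1),\qquad \rk\Xi|_{\PP^I\cap\{\Psi=0\}}\geq\min(\#I,d)-1 .
\end{equation}

\subsection{Definition over a point}
For $\emptyset\neq J\subset E$, consider the complex on $\PP^E$
\[
\cA_J=\Big[\,\Q_{\PP^J}\to\cdots\to\bigoplus_{I\subset J,\,\#I=2}\Q_{\PP^I}\to\bigoplus_{I\subset J,\,\#I=1}\Q_{\PP^I}\Big],
\]
with $\Q_{\PP^I}$ in degree $1-\#I$ and with alternating sums of restrictions as differentials. Up to the shift by $\#J-1$, it computes cohomology in $\PP^J$ relative to the union $\Delta_J$ of the coordinate hyperplanes. Restriction to a vertex gives a morphism $\delta:\Q\to\cA_J$, which up to homotopy does not depend on the vertex. If $Z\subset\PP^E(\C)$ is locally closed and semialgebraic, and $Z\cap\PP^I$ is contractible for all $\emptyset\neq I\subset J$, then
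\begin{equation}\label{eq:simplex}
\delta:\Q\xrightarrow{\ \sim\ }R\Gamma(Z,\cA_J),
\end{equation}
because the right-hand side is the chain complex of a simplex. We put $\cA_\emptyset=\Q$.

\begin{definition}
For $s\in K_n(\Bbbk)$ let $V'=\{\Xi\neq0\}$ and $V=\{\Psi\Xi\neq0\}$ in $\PP^E$. The reduced and the full motive of $\Gamma_n/J^c$ at $s$ are
\[
M'(J)=H^0(V',\cA_J),\qquad M(J)=H^0(V,\cA_J).
\]
For $I\subset J$, the \emph{pinching morphisms} are induced by the inclusion $\cA_I\subset\cA_J$, or by $\delta$ if $I=\emptyset$.
\end{definition}

Restriction gives $M'(J)\to M(J)$. For Euclidean $s$, the real simplex $\sigma=\{x_i\geq0\}$ lies in $V$. Restriction to $\sigma$ and \eqref{eq:simplex} then define a Betti functional $\langle\sigma,\cdot\rangle$ on $M(J)$ and $M'(J)$, which commutes with pinching.

\subsection{Definition as motivic local systems}
Let $f:\mathcal{V}\to\PP K_n$ be the family of the varieties $V$, with projection $\pr:\mathcal{V}\to\PP^E$. Writing $\mathbb{D}$ for Verdier duality, consider the constructible motive
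\[
\cH(J)=H^0\big(f_!\pr^*\mathbb{D}\cA_J\big)\qquad(J\neq\emptyset).
\]
By base change for $f_!$, its fibre at \emph{every} point is $M(J)^\vee$. If $\#J\leq d$, then by \eqref{eq:ranks} the divisor $\{\Psi\Xi=0\}\cup\Delta_J$ in $S_d\times\PP^J$ has normal crossings relative to $S_d$. The family is then topologically locally trivial, so $\cH(J)$ is a motivic local system on $S_d$. The same holds with $V'$ in place of $V$.

\begin{definition}\label{def:loc}
On $S$ we put $\mot(\Gamma_n/J^c)=\cH(J)^\vee=H^0(f_*\pr^*\cA_J)$. We define $\mot'(\Gamma_n/J^c)$ in the same way from $V'$. For $J=\emptyset$ both are $\Q(0)$.
\end{definition}

When we work over $S$, the symbols $M(J)$ and $M'(J)$ denote these local systems.

\section{The weight filtration}\label{sec:weights}
\subsection{Complement of a quadric}
\begin{lemma}\label{lem:quadric}
The complement of a projective quadric of rank $\rho\geq1$ has $H^0=\Q(0)$. If $\rho$ is odd, it has no other cohomology. If $\rho$ is even, the only other group is $H^{\rho-1}=\chi(-\rho/2)$, where $\chi$ is the Artin motive of the square root of $(-1)^{\rho/2}$ times the determinant of the non-degenerate part. The same holds in families of constant rank.
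\end{lemma}
\begin{proof}
Projection from the kernel is an affine bundle, so we may assume that the quadric is smooth. The Gysin sequence identifies the reduced cohomology of the complement with the primitive cohomology of the quadric, shifted by one and twisted by $(-1)$. By \cite{SGA} the primitive cohomology is zero for $\rho$ odd. For $\rho$ even it is generated, \'etale locally, by the difference of the cycle classes of the two rulings, and the rulings are parametrised by the stated double cover.
\end{proof}

\subsection{Weight-graded computation}
For $\gamma\subset E$, let $\bar\gamma$ be whichever of $\gamma$ and $\gamma\cup\{\infty\}$ has even cardinality, and let $w_\gamma=\#\bar\gamma$. Let $\chi_\gamma$ be the Artin motive of the square root of $(-1)^{w_\gamma/2}\cG_{\bar\gamma}$. Put $C_\gamma=\gr^W_{w_\gamma}M'(\gamma)$ for $\#\gamma$ even, and $C_\gamma=\gr^W_{w_\gamma}M(\gamma)$ for $\#\gamma\geq3$ odd.

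\begin{proposition}\label{prop:weights}
Work at a point of $S_d$, or over $S$. The pinching morphisms induce decompositions
\[
\gr^WW_dM'(J)=\bigoplus_{\#\gamma\text{ even}}C_\gamma,\qquad
\gr^WW_dM(J)=T(J)\oplus\bigoplus_{\#\gamma\neq1}C_\gamma,
\]
where $\gamma$ runs over subsets of $J$ with $\#\gamma\leq d$, and $C_\gamma\simeq\chi_\gamma(-w_\gamma/2)$. On the summands $T$, pinching is the obvious inclusion. If $\#J\leq d$, then $M(J)$ and $M'(J)$ have weights at most $d$.
\end{proposition}
\begin{proof}
We may assume $J\neq\emptyset$. Put $V_I=V\cap\PP^I$ and $V'_I=V'\cap\PP^I$. The terms of $\cA_J$ give a spectral sequence, natural for pinching,
\[
E_1^{p,q}=\bigoplus_{\emptyset\neq I\subset J,\ \#I=1-p}H^q(V_I)\ \Longrightarrow\ H^{p+q}(V,\cA_J),
\]
and likewise for $V'$. We apply the exact functor $W_d$ to it.

Let $r=\#I$. Both $V'_I$ and $V'_I\setminus V_I$ are complements of quadrics, the second being empty if $r=1$. Insert Lemma~\ref{lem:quadric} in the residue sequence
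\[
\cdots\to H^q(V'_I)\to H^q(V_I)\to H^{q-1}(V'_I\setminus V_I)(-1)\to H^{q+1}(V'_I)\to\cdots.
\]
If $r\leq d$, the two ranks are $r$ and $r-1$, and all weights are at most $d$. If $r>d$, then \eqref{eq:ranks} and the evenness of $d$ show that only the two groups $H^0$ contribute to $W_d$. In both cases the connecting maps vanish on $W_d$ by parity. So $W_dH^\bullet(V_I)$ is the direct sum of:
\begin{itemize}
\item[(a)] $\Q(0)$ in degree $0$;
\item[(b)] if $r\geq2$, the $\Q(-1)$ in degree $1$ pulled back from $\mathbb{G}_m$ by $\Xi/(m_1^2\Psi^2)$, whose generator has residue $-2$ along $\Psi=0$;
\item[(c)] if $2\leq r\leq d$, a copy of $\chi_I(-w_I/2)$ in degree $r-1$.
\end{itemize}
For $V'_I$ one keeps (a), and (c) for $r$ even.

The terms (a) form the chain complex of the simplex with vertex set $J$. Its homology is $\Q(0)=C_\emptyset$, at $(p,q)=(0,0)$. The terms (b) form the same complex, twisted by $(-1)$ and with the vertices removed. Its homology is at $(-1,1)$, and the boundary map identifies it with $T(J)$. The differential $d_1$ kills the terms (c) by Artin vanishing, since the faces of $V_I$ are affine of dimension $r-2$. These terms sit at $(1-r,r-1)$.

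Thus $W_dE_2$ is concentrated in total degree $0$, and equals $W_dE_\infty$. Taking $J=\gamma$ identifies $C_\gamma$ with the term (c) for $I=\gamma$. All of weight $2$ sits at $(-1,1)$, so $T(J)\subset\gr^W_2M(J)$. By naturality, the maps from the stated direct sums are isomorphisms on the graded pieces of the abutment filtration. Hence they are isomorphisms.
\end{proof}

Taking $d\geq n$, we see that $\mot'(\Gamma_n)\to\mot(\Gamma_n)$ is injective.

\subsection{Extension to special kinematics}
\begin{corollary}\label{cor:extension}
The local system $W_d\mot(\Gamma_n)$ extends to a motivic local system on $S_d$ whose fibre at every point is $W_dM(E)$. The same holds for the reduced motive.
\end{corollary}
\begin{proof}
The $T(\{i,j\})$ span $T(E)$. So Proposition~\ref{prop:weights} shows, both over $S$ and at each point of $S_d$, that $W_dM(E)$ is the image of $\bigoplus_{1\leq\#I\leq d}M(I)$. It also shows that the rank of $W_dM(E)$ does not depend on the point. The image of the transposed morphism
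\[
\cH(E)\to\bigoplus_{1\leq\#I\leq d}\cH(I)
\]
on $S_d$ therefore has fibres $(W_dM(E))^\vee$. It realises to a subsheaf of a local system with stalks of constant dimension, hence to a local system. Its dual is the required extension. The reduced case is identical.
\end{proof}

\begin{remark}
In \cite[Corollary 1.4]{Mou} the extension is obtained by writing $W_d\mot(\Gamma_n)$ as the colimit of the $M(I)$ with $\#I\leq d$. For $d=2$ and $n\geq3$ one has to take the image of this colimit: its weight $2$ part has rank $2\binom n2$, whereas $\gr_2^W\mot(\Gamma_n)$ has rank $\binom n2+n-1$.
\end{remark}

\section{One-loop motives in momentum space}\label{sec:momentum}
\subsection{Compactification}
A \emph{configuration} consists of a non-degenerate quadratic space $N_0$ of dimension $d$ over $\Bbbk$, momenta $p_i\in N_0$ of sum zero, and scalars $m_i^2$. On $N=N_0\oplus\Bbbk^2$ put
\[
q(K,K_+,K_-)=K^2-K_+K_-,\qquad\langle y,y'\rangle=q(y+y')-q(y)-q(y').
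\]
Let $X$ be the quadric $q=0$ in $\PP=\PP(N)$. Define
\[
u_i=(P_i,-P_i^2-m_i^2,-1),\quad u_\infty=(0,-1,0),\quad l_i=\langle u_i,\cdot\rangle,\quad H_i=\{l_i=0\}\subset\PP.
\]
The map $k\mapsto[k:k^2:1]$ identifies $N_0$ with $X\setminus H_\infty$, and $D_i=l_i/l_\infty$. One has $\langle u_i,u_j\rangle=-g_{ij}$ for $i,j\in E\cup\{\infty\}$. So $u_x=\sum_{i\in E}x_iu_i$ satisfies
\begin{equation}\label{eq:symanzik}
q(u_x)=-\Xi(x),\qquad\langle u_x,u_\infty\rangle=-\Psi(x).
\end{equation}
The hyperplane $H_\infty$ is tangent to $X$ at $y_\infty=[u_\infty]$ and transverse to it elsewhere. No other $H_i$ contains $y_\infty$. We put $O_J=\PP\setminus\bigcup_{i\in J}H_i$.

\subsection{The motives}
Consider the inclusions $j:\PP\setminus H_\infty\to\PP\setminus\{y_\infty\}$ and $a:\PP\setminus\{y_\infty\}\to\PP$, and the functor $\Theta=a_!j_*j^*a^*$. Let $\cF'$ be the constant sheaf on $\PP\setminus X$ extended by zero, which computes cohomology relative to $X$, and let $\cF=\Theta\cF'$. Away from $y_\infty$ there is a residue triangle along $H_\infty$, by transversality. Apply $a_!$ to it. As $\cF'$ has zero stalk at $y_\infty$, we get a triangle
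\begin{equation}\label{eq:triangle}
\cF'\to\cF\to\cF'|_{H_\infty}(-1)[-1].
\end{equation}
By Lemma~\ref{lem:quadric} and Poincar\'e duality, the lowest cohomology group of $\cF'$ is $\Lambda=H^{d+1}(\PP,X)$, of rank one and weight $d$. This gives morphisms
\[
\Lambda[-d-1]\to R\Gamma(\PP,\cF')\to R\Gamma(\PP,\cF).
\]
From now on, \emph{the reduced version of a statement is obtained by writing $M',V',\cF'$ for $M,V,\cF$ and erasing $\Theta$}. For $\emptyset\neq J\subset E$, the triangle $\cF'\to\Q_\PP\to\Q_X$ gives an exact sequence
\begin{equation}\label{eq:les}
H^d(O_J,\Theta\Q_\PP)\to H^d(O_J,\Theta\Q_X)\xrightarrow{\partial}H^{d+1}(O_J,\cF)\to H^{d+1}(O_J,\Theta\Q_\PP).
\end{equation}

\begin{definition}
The \emph{momentum-space motive} of $\Gamma_n/J^c$ is $\im(\partial)\otimes\Lambda^\vee$.
\end{definition}

This is the definition of \cite[\S\S5.4, 6.4]{Mou}. There the second term of \eqref{eq:les} is written $H^d(U/\mathring{X})$, or $H^d(U)$ in the reduced case. Its ``$-$'' part is a complement to the image of the first term, so it is canonically $\im(\partial)$. In the same way $H^d(X)^-=\Lambda$.

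\subsection{Differential forms}
Let $b:\tilde X\to X$ be the blow-up of $y_\infty$, with exceptional divisor $D$. Let $\tilde X_\infty$ be the strict transform of $X\cap H_\infty$, and $\tilde U=b^{-1}(X\cap O_J)\setminus\tilde X_\infty$. Fix a constant volume form $\eta\neq0$ on $N_0$ and put $\omega_{\unu}=\eta/\prod D_i^{\nu_i}$, where $\nu_i=0$ for $i\notin J$.

\begin{lemma}\label{lem:forms}
We have $H^d(O_J,\Theta\Q_X)=H^d(\tilde U,D\cap\tilde U)$. The form $\omega_{\unu}$ defines a de Rham class in this group if $\nu>d/2$, and in $H^d(O_J,\Q_X)$ if $\nu\geq d$.
\end{lemma}
\begin{proof}
In the chart $[z:1:z^2]$ centred at $y_\infty$, the divisor $X\cap H_\infty$ is the cone $z^2=0$. So $D$ and $\tilde X_\infty$ are smooth and transverse. Locally they are two coordinate hyperplanes, so extension by zero across $D$ commutes with direct image across $\tilde X_\infty$. Since $b$ is proper, the first claim follows.

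The change of charts is $k=z/z^2$, with Jacobian $-(z^2)^{-d}$. Hence
\begin{equation}\label{eq:poles}
\omega_{\unu}=-\frac{(z^2)^{\nu-d}\,\eta(z)}{\prod_i l_i(z,1,z^2)^{\nu_i}} .
\end{equation}
The two charts cover $X$ up to codimension two. So $\omega_{\unu}$ is regular on $X\cap O_J$ if $\nu\geq d$. Its order along $D$ is $2(\nu-d)+d-1$, so it is regular on $\tilde U$ if $\nu>d/2$. Having top degree, it is closed and restricts to zero on $D$.
\end{proof}

\section{The Feynman trick for motives}\label{sec:trick}
The classical trick integrates a negative power of $\sum x_iD_i$ in the two possible orders. Accordingly, we compute in two ways the cohomology of $\cA_J\boxtimes\cF$ on
\[
Y=\Big\{(x,y)\in\PP^E\times\PP:\ \sum_{i\in E}x_il_i(y)\neq0\Big\}.
\]

\subsection{A Fubini lemma}
\begin{lemma}\label{lem:fubini}
Let $Y\subset Z_1\times Z_2$ be open, with first projection $\pi$ and fibres $Y_x$, and let $h:O\to Z_1$ be an open immersion. Let $\cB\in\DM(Z_2)$, and let $\lambda:L\to R\Gamma(Z_2,\cB)$ be a morphism in $\DM(\Bbbk)$. Assume that, in the Betti realisation and for all $x\in Z_1(\C)$,
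\[
\lambda:L\xrightarrow{\ \sim\ }R\Gamma(Y_x,\cB)\ \text{ if }x\in O,\qquad R\Gamma(Y_x,\cB)=0\ \text{ if }x\notin O.
\]
For $\cA\in\DM(Z_1)$ put $\cK=\pi_*((\cA\boxtimes\cB)|_Y)$. Then restriction and product with $\lambda$ are isomorphisms
\[
\cK\xrightarrow{\ \sim\ }h_*h^*\cK\xleftarrow{\ \sim\ }h_*h^*(\cA\otimes L).
\]
In particular $R\Gamma(Y,\cA\boxtimes\cB)\simeq R\Gamma(O,\cA)\otimes L$, naturally in $\cA$.
\end{lemma}
\begin{proof}
We may pass to the Betti realisation. By Verdier duality, a morphism of constructible complexes is an isomorphism if it is one on all costalks $i_x^!$. Base change and the K\"unneth formula give
\[
i_x^!\cK=R\Gamma\big(Y_x,(i_x\times\mathrm{id})^!(\cA\boxtimes\cB)\big)=i_x^!\cA\otimes R\Gamma(Y_x,\cB).
\]
So the three costalks are all identified with $i_x^!\cA\otimes L$ if $x\in O$, and all vanish otherwise.
\end{proof}

\subsection{The fibres}
\begin{lemma}\label{lem:fibres}
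The variety $Y\subset\PP^E\times\PP$ satisfies the hypothesis of Lemma~\ref{lem:fubini} in each of the following cases:
\begin{enumerate}
\item $Z_1=\PP$, $\cB=\cA_J$, $L=\Q$, $\lambda=\delta$ and $O=O_J$;
\item $Z_1=\PP^E$, $\cB=\cF'$, $L=\Lambda[-d-1]$ and $O=V'$;
\item $Z_1=\PP^E$, $\cB=\cF$, $L=\Lambda[-d-1]$ and $O=V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The fibre over $y$ meets $\PP^J$ in the affine space $\{\sum_{i\in J}x_il_i(y)=1\}$, which may be empty. If $y\in O_J$, then \eqref{eq:simplex} applies. If $l_i(y)=0$ for some $i\in J$, then $x_i$ is a free coordinate. The pair formed with $\Delta_J$ then has a factor $(\mathbb{A}^1,0)$, so its cohomology vanishes.

For the other cases we use the following remark. Let $v\in N$ be isotropic, and let $Z\subset\{y:\langle v,y\rangle=1\}$ be a subvariety stable under translation along $v$. On $Z$ we have $q(y+tv)=q(y)+t$. Hence
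\begin{equation}\label{eq:shear}
(Z,Z\cap X)\simeq(Z\cap X)\times(\mathbb{A}^1,0)\quad\text{and}\quad H^\bullet(Z,Z\cap X)=0.
\end{equation}

(2) The fibre is $Y_x=\{y:\langle u_x,y\rangle=1\}$. If $\Xi(x)=0$, apply \eqref{eq:shear} with $v=u_x$, which is isotropic by \eqref{eq:symanzik}. Otherwise the hyperplane $H=\PP\setminus Y_x$ is transverse to $X$. Then $Y_x\cap X$ is an affine quadric with the homotopy type of a $d$-sphere, so $H^\bullet(Y_x,\cF')$ has rank one and sits in degree $d+1$. By the Gysin sequence, the kernel of $\Lambda\to H^{d+1}(Y_x,\cF')$ is a quotient of $H^{d-1}_c(H\setminus X)(-1)$. This group vanishes, because $H\setminus X$ is smooth and affine of dimension $d$.

(3) If $\Psi(x)=0$, then $y_\infty\notin Y_x$, so $H^\bullet(Y_x,\cF)=H^\bullet(Y_x\setminus H_\infty,\cF')$. This vanishes by \eqref{eq:shear} with $v=u_\infty$, since $\langle u_x,u_\infty\rangle=0$. If $\Psi(x)\neq0$, then $Y_x\cap H_\infty$ is an affine space, which $X$ meets in a cone with vertex $y_\infty$. Both are contractible. So the third term of \eqref{eq:triangle} has no cohomology on $Y_x$, and we are back in case (2).
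\end{proof}

\subsection{Comparison of the two motives}
For $J\neq\emptyset$ and all $c$, the two lemmas give an isomorphism
\begin{equation}\label{eq:Phi}
\Phi:\ H^c(V,\cA_J)\otimes\Lambda\ \simeq\ H^{c+d+1}(Y,\cA_J\boxtimes\cF)\ \simeq\ H^{c+d+1}(O_J,\cF),
\end{equation}
and its reduced version. Explicitly, $\Phi(\alpha\otimes\theta)=\beta$ means that
\begin{equation}\label{eq:char}
\text{one class on $Y$ restricts to $\alpha\times\theta$ over $V$ and to $\delta\times\beta$ over $O_J$.}
\end{equation}
For $I\subset J$, the inclusion $\cA_I\subset\cA_J$ preserves $\delta$. So by \eqref{eq:char}, $\Phi$ carries pinching to restriction from $O_I$ to $O_J$, which is pinching in momentum space.

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
By \eqref{eq:Phi}, the third term of \eqref{eq:les} is $M(J)\otimes\Lambda$. The second term has weights at most $2d$, being the $H^d$ of a variety or, by Lemma~\ref{lem:forms}, of a pair. The fourth term is pure of weight $2d+2$. In the reduced case this is Brieskorn's theorem. In the full case, the cone of $\Theta\Q_\PP\to(aj)_*\Q$ is supported at $y_\infty$, in degrees $0$ and $1$. As $d\geq2$, the fourth term embeds in $H^{d+1}(O_J\setminus H_\infty)$, and the same theorem applies. Therefore
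\[
\im(\partial)=W_{2d}\big(M(J)\otimes\Lambda\big)=W_dM(J)\otimes\Lambda.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:families}
Let the momenta and masses vary over a smooth base $S'$. Lemma~\ref{lem:fubini} applies with $S'\times Z_1$ in place of $Z_1$, since its hypothesis concerns fibres only. Pushing forward to $S'$ gives $\Phi$ in families. For $d\geq n$ and kinematics in $S$, the terms of \eqref{eq:les} come from locally trivial families, so $\partial$ is surjective because it is so on fibres. Moreover $\Phi$ is built from $X$, $H_\infty$ and $Y$ alone, so it commutes with isometries and rescalings of configurations. The local systems of \cite[\S7.2]{Mou} on $S$ are glued from \'etale local families along these maps. They are therefore the local systems of Definition~\ref{def:loc}.
\end{remark}

\subsection{Real points}
Assume that $\Bbbk\subset\R$, that $N_0$ is positive definite, and that all $m_i^2>0$. Then $B=\{q\leq0\}\subset\PP(\R)$ is a closed ball bounded by the sphere $X(\R)$, and it meets $H_\infty$ only at $y_\infty$. Represent its points by vectors with $K_\pm\geq0$. Each $l_i$ with $i\in E$ is positive on them: we have $l_i(K,K_+,1)\geq D_i(K)>0$ and $l_i(0,1,0)=1$. Hence
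\begin{equation}\label{eq:product}
\sigma\times B\subset Y\cap(V\times O_J).
\end{equation}
By \eqref{eq:triangle}, $\cF$ and $\cF'$ agree on $B$. Restriction to $H^{d+1}(B,X(\R))=\Q$ thus defines a Betti functional $\langle B,\cdot\rangle$ on $H^{d+1}(O_J,\cF)$ and on $\Lambda$.

\begin{lemma}\label{lem:betti}
For $\alpha$ in $M(J)$, $\theta$ in $\Lambda$ and $\omega_{\unu}$ as in Lemma~\ref{lem:forms}, and with compatible orientations,
\[
\langle B,\Phi(\alpha\otimes\theta)\rangle=\langle\sigma,\alpha\rangle\langle B,\theta\rangle,\qquad
\langle B,\partial[\omega_{\unu}]\rangle=\int_{N_0(\R)}\omega_{\unu}.
\]
The same holds in the reduced case.
\end{lemma}
\begin{proof}
For the first identity, restrict the class in \eqref{eq:char} to $\sigma\times B$, using \eqref{eq:product} and $\langle\sigma,\delta\rangle=1$. For the second, $\partial$ restricts on $B$ to the coboundary from the sphere. So $\langle B,\partial(\cdot)\rangle$ is evaluation on $X(\R)$, relative to $y_\infty$ in the full case. On the blow-up this is the cycle $\tilde X(\R)$ relative to $D(\R)$. It lies in $\tilde U$ because $\tilde X_\infty$ has no real point, and its open cell is $N_0(\R)$.
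\end{proof}

In particular $\sigma$ is the Betti class $[X(\R)]\otimes[X(\R)]^\vee$ of \cite[\S7.8]{Mou}, in every dimension.

\section{Periods, cuts and the coaction}\label{sec:end}
\subsection{Feynman integrals as periods}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Corollary~\ref{cor:extension}. Let $s$ be Euclidean of dimension $d$, with coordinates in $\Bbbk\subset\R$. It comes from a positive definite configuration over $\Bbbk$: take $\Bbbk^n$ modulo the kernel of $(p_i\cdot p_j)$, and add a standard Euclidean summand to reach dimension $d$.

Since $M'(\{1\})=\Q(0)$, there is $\theta\in\Lambda_\dR$ with $\partial[\eta/D_1^d]=\Phi(\delta\otimes\theta)$. By Lemma~\ref{lem:betti}, $\langle B,\theta\rangle=\int\eta/D_1^d\neq0$, so $\theta$ spans $\Lambda_\dR$. Let $\nu>d/2$. By Lemma~\ref{lem:forms} and Theorem~\ref{thm:comparison},
\[
\partial[\omega_{\unu}]=\Phi(\alpha_{\unu}\otimes\theta)\quad\text{for some }\alpha_{\unu}\in W_dM(E)_\dR .
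\]
Lemma~\ref{lem:betti} and an integration in polar coordinates give
\begin{equation}\label{eq:period}
\langle\sigma,\alpha_{\unu}\rangle=\frac{\int\omega_{\unu}}{\int\eta/D_1^d}=\frac{(d-1)!}{(d/2-1)!}\,m_1^d\,I(\Gamma_n,d,\unu).
\end{equation}
The prefactor lies in $\Bbbk^\times$, and $W_dM(E)$ is the fibre at $s$ of the extended local system. This proves (2). For $\nu\geq d$, the reduced version of the argument proves (3).
\end{proof}

\subsection{Maximal cuts}\label{sec:cuts}
Take a configuration with invariants in $S_d$, and $\gamma\subset E$ with $2\leq\#\gamma\leq d$. Put $w=w_\gamma$. We use the reduced objects if $\#\gamma$ is even and the full ones if it is odd. For $I\subset\bar\gamma$ with $I\neq\{\infty\}$ we have $\cG_I\neq0$, so $H_I=\bigcap_{i\in I}H_i$ has codimension $\#I$ and is transverse to $X$. The motive of the maximally cut graph $(\Gamma_n/\gamma^c,\gamma)$, as defined in \cite[\S7.1]{Mou}, is
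\begin{equation}\label{eq:cut}
H^{d+1-w}(H_{\bar\gamma},\cF')(-w)\otimes\Lambda^\vee=H^{d-w}(X\cap H_{\bar\gamma})^-(-w)\otimes\Lambda^\vee .
\end{equation}
It has rank one and weight $w$, by Lemma~\ref{lem:quadric} and duality. The \emph{cutting morphism} from $M(\gamma)=H^{d+1}(O_\gamma,\cF)\otimes\Lambda^\vee$ to \eqref{eq:cut} is the iterated residue along the $H_i$ for $i\in\bar\gamma$. Residues commute with $\partial$ up to sign, so they may equally be taken on $X$, as in \cite{Mou}. For $\gamma=\emptyset$ the cut motive is $\Q(0)$.

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
By Proposition~\ref{prop:weights} with $d\geq n$, it remains to see that cutting maps $C_\gamma$ isomorphically to \eqref{eq:cut}. By Remark~\ref{rem:families} this can be checked at a point. Both motives have rank one, so it is enough to show that each successive residue is surjective.

Begin with some $e\in\gamma$. The cokernel of the first residue embeds in $H^{d+2}(O_{\gamma\setminus\{e\}},\cF)$. By \eqref{eq:Phi} this is $H^1(V,\cA_{\gamma\setminus\{e\}})\otimes\Lambda$, which is zero by Artin vanishing. Since $y_\infty\notin H_e$, the later residues involve only ordinary cohomology relative to $X$. Up to a twist, the cokernel of the residue from $H_I$ to $H_{I\cup\{i\}}$ embeds in
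\[
H^{m+1}\big(H_I\cap O_{\bar\gamma\setminus(I\cup\{i\})},\cF'\big),\qquad m=\dim H_I.
\]
Before the last step this variety is affine, and the group vanishes. At the last step $m=d+2-w\geq2$, and the group is dual to $H^{m-1}(H_I\setminus X)$. This vanishes by Lemma~\ref{lem:quadric}, because the rank $m+1$ is odd.
\end{proof}

\subsection{The coaction formula}\label{sec:coaction}
Fix Euclidean kinematics in $S$, with coordinates in $\Bbbk$. The weight-graded pieces of our motives are Tate twists of Artin motives. So the Hodge filtration gives a functorial splitting $M_\dR=\bigoplus_a(F^a\cap W_{2a})\simeq(\gr^WM)_\dR$.

For $\#\gamma\neq1$, choose a generator of $(C_\gamma)_\dR$, equal to $1$ for $\gamma=\emptyset$. The choice made in \cite{Mou} is the square root defining $\chi_\gamma$; any other will do. It lifts to a class $\omega_\gamma\in M(\gamma)_\dR$, which lies in $M'(\gamma)_\dR$ for $\#\gamma$ even. Likewise each $c\in\Bbbk^E$ of sum zero lifts from $T(E)_\dR$ to a class $\omega(c)$. By Proposition~\ref{prop:weights}, every $\omega\in M(E)_\dR$ is uniquely of the form
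\[
\omega=\sum_{\#\gamma\neq1}\varphi_\gamma(\omega)\,\omega_\gamma+\omega\big((\varphi_{\{i\}}(\omega))_{i\in E}\big),\qquad\sum_i\varphi_{\{i\}}=0.
\]
Following \cite[\S\S7.8--7.10]{Mou}, put
\[
I^\fm(\Gamma_n/\gamma^c)=[M(\gamma),\sigma,\omega_\gamma]^\fm\quad(\#\gamma\neq1),\qquad
I^\fdr(\Gamma_n,\gamma)=[M(E),\varphi_\gamma,\omega_E]^\fdr .
\]
With $(e_i)$ the standard basis of $\Bbbk^E$, the sum of the one-edge terms in Theorem~\ref{thm:coaction} means
\begin{equation}\label{eq:tadpole}
\sum_{i\in E}[M(E),\sigma,\omega(e_i-e_j)]^\fm\otimes I^\fdr(\Gamma_n,\{i\}).
\end{equation}
It does not depend on $j\in E$, since the $\varphi_{\{i\}}$ sum to zero.

\begin{proof}[Proof of Theorem~\ref{thm:coaction}]
Take $d=2\lceil n/2\rceil$, with the reduced objects for $n$ even and the full ones for $n$ odd. The kinematics are of dimension $d$, since $d\geq n$. By \eqref{eq:poles}, the form $\omega_{\underline1}$ has simple poles on $X$, resp.\ $\tilde X$. By genericity the polar divisor, together with $D$ in the odd case, has normal crossings. So $[\omega_{\underline1}]\in F^d$, and $\alpha_{\underline1}\in F^{d/2}M(E)_\dR$. By Proposition~\ref{prop:weights} this is the line spanned by $\omega_E$. The period \eqref{eq:period} is positive, so $\alpha_{\underline1}\in\Bbbk^\times\omega_E$. This proves the first assertion. It applies to every quotient graph with at least two edges, which is again a polygon.

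By definition of the coaction,
\[
\rho^\fm[M(E),\sigma,\omega_E]^\fm=\sum_v[M(E),\sigma,v]^\fm\otimes[M(E),v^\vee,\omega_E]^\fdr,
\]
where $v$ runs over any basis of $M(E)_\dR$. Take the $\omega_\gamma$ with $\#\gamma\neq1$ and the $\omega(e_i-e_j)$ with $i\neq j$, for a fixed $j$. The dual basis consists of the corresponding $\varphi_\gamma$ and $\varphi_{\{i\}}$. Pinching preserves $\sigma$ and $\omega_\gamma$, so $[M(E),\sigma,\omega_\gamma]^\fm=I^\fm(\Gamma_n/\gamma^c)$, and the formula follows. For $n$ even, $\omega_E$ lies in the submotive $M'(E)$. Every $\varphi_\gamma$ with $\#\gamma$ odd vanishes there, so $I^\fdr(\Gamma_n,\gamma)=0$.
\end{proof}

\begin{thebibliography}{ABDG17b}
\bibitem[ABDG17a]{ABDG1} S.~Abreu, R.~Britto, C.~Duhr and E.~Gardi, \emph{Cuts from residues: the one-loop case}, JHEP \textbf{06} (2017), 114.
\bibitem[ABDG17b]{ABDG2} S.~Abreu, R.~Britto, C.~Duhr and E.~Gardi, \emph{Diagrammatic Hopf algebra of cut Feynman integrals: the one-loop case}, JHEP \textbf{12} (2017), 090.
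\bibitem[BEK06]{BEK} S.~Bloch, H.~Esnault and D.~Kreimer, \emph{On motives associated to graph polynomials}, Comm. Math. Phys. \textbf{267} (2006), 181--225.
\bibitem[BK10]{BK} S.~Bloch and D.~Kreimer, \emph{Feynman amplitudes and Landau singularities for 1-loop graphs}, Commun. Number Theory Phys. \textbf{4} (2010); arXiv:1007.0338.
\bibitem[Bri73]{Bri} E.~Brieskorn, \emph{Sur les groupes de tresses}, S\'eminaire Bourbaki, Exp.~401, Lecture Notes in Math. \textbf{317}, Springer, 1973.
\bibitem[Bro17]{Bro} F.~Brown, \emph{Feynman amplitudes, coaction principle, and cosmic Galois group}, Commun. Number Theory Phys. \textbf{11} (2017); arXiv:1512.06409.
\bibitem[Bry86]{Bry} J.-L.~Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque \textbf{140--141} (1986), 3--134.
\bibitem[Del71]{Del} P.~Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57, and \textbf{44} (1974), 5--77.
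\bibitem[Del73]{SGA} P.~Deligne, \emph{Quadriques}, SGA~7~II, Exp.~XII, Lecture Notes in Math. \textbf{340}, Springer, 1973.
\bibitem[Gon99]{Gon} A.~Goncharov, \emph{Volumes of hyperbolic manifolds and mixed Tate motives}, J. Amer. Math. Soc. \textbf{12} (1999), 569--618.
\bibitem[HMS17]{HM} A.~Huber and S.~M\"uller-Stach, \emph{Periods and Nori motives}, Springer, 2017.
\bibitem[IM24]{IM} F.~Ivorra and S.~Morel, \emph{The four operations on perverse motives}, J. Eur. Math. Soc. \textbf{26} (2024).
\bibitem[Mou26]{Mou} U.~Mounoud, \emph{Motivic Galois theory for one-loop Feynman integrals in momentum space}, arXiv:2605.20106.
\bibitem[Tap21]{Tap} M.~Tapu\v{s}kovi\'c, \emph{Motivic Galois coaction and one-loop Feynman graphs}, Commun. Number Theory Phys. \textbf{15} (2021).
\bibitem[Ter24]{Ter} L.~Terenzi, \emph{Tensor structure on perverse Nori motives}, arXiv:2401.13547.
\bibitem[Tub23]{Tub} S.~Tubach, \emph{On the Nori and Hodge realisations of Voevodsky motives}, arXiv:2309.11999.
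\end{thebibliography}
\end{document}
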